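# Exact Relations for the Global Vorticity at Freeze-out from Hadron Spectra and Pair Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperon polarization indicates that the matter formed in non-central heavy-ion collisions is strongly vortical, and it was recently proposed that its global vorticity can be extracted from transverse momentum spectra. We establish which momentum distributions determine this quantity in thermal freeze-out models. Single-hadron spectra do not. For instantaneous freeze-out, and up to spin corrections of second order in the vorticity, the spectra of all species from any flow are reproduced by an irrotational flow in the same fireball. Spectra combined with the correlations of two species of unequal mass do determine it. For rigid rotation, we derive an exact law for the asymmetry of the pair source, valid for any emission geometry and duration. For an arbitrary relativistic flow that freezes out isothermally, at once or shell by shell, we derive a sum rule for the mean velocity gradient. It gives the magnitude and direction of the vorticity and separates it from shear and expansion, without an ansatz for the flow or the shape. It holds for Tsallis, Boltzmann and quantum statistics. In the Boltzmann case its coefficient depends only on the two masses.

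## I. Introduction

A non-central collision of heavy nuclei leaves part of its orbital angular momentum in the produced matter. The main evidence is the global polarization of $\Lambda$ hyperons, which implies a vorticity of about $9\times10^{21}\ \mathrm{s^{-1}}$ [1]. This inference assumes that spin is thermalized [2], and thermal shear also contributes to polarization [3]. A determination that does not involve spin would test both ingredients.

Hadron spectra are a natural candidate. Rotation hardens them and adds to the elliptic flow [4], and in non-relativistic spheroidal solutions it acts as extra radial flow [5]. Sahoo, Singh and Sahoo [6] fitted a Tsallis distribution with a rotational energy shift to RHIC and LHC spectra. They reported a signed global vorticity that depends on species, centrality and beam energy. A later blast-wave study found little sensitivity of the spectra to realistic angular velocities and a 2–10% effect on elliptic flow [7]. Yield ratios have also been proposed as a probe [8].

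Two-particle correlations add spatial information. Identical-pion interferometry responds to rotation in numerical hydrodynamics [9] and in ellipsoidal solutions [10]. Non-identical pairs measure the displacement between the emission points of two species [11], which collective flow generates [12]. The closest work to ours is that of Savchuk *et al.* [13], who proposed proton–pion pairs as a spin-independent probe of vorticity (see also Ref. [14]). They showed that non-radial flow produces a displacement perpendicular to the pair velocity, and found its angle to be correlated with the strength of the rotation. To our knowledge, none of these methods gives an exact formula for the vorticity of an arbitrary flow.

In this work, we derive such a formula, Eq. (16). We also solve the rigidly rotating model of Ref. [6] for its angular velocity, and we prove that single-hadron spectra alone cannot replace the pair information. The results are analytic and are exact within the stated freeze-out models. We do not analyze data.

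Section II defines the models and observables. Section III contains the results, their derivations and their range of validity, and Section IV summarizes them.

## II. Methodology

Reference [6] replaces $E$ by $E-\mathbf J\cdot\boldsymbol\Omega$ in the Tsallis distribution, where $\mathbf J$ is the angular momentum and $\boldsymbol\Omega$ the angular velocity. In the statistical weight this gives

$$
\frac{d^2N}{dp_{\rm T}dy}=\frac{gVp_{\rm T}E}{(2\pi)^2}\left[1+(q-1)\frac{E-\mathbf J\cdot\boldsymbol\Omega-\mu}{T}\right]^{-\frac{q}{q-1}} . \tag{1}
$$

We embed this model in a wider class. A hadron of species $h$ is labeled by its four-velocity $w^\mu=p^\mu/m_h=(w^0,\mathbf w)$, and $\mathbf v=\mathbf w/w^0$. Hadrons decouple at $t=t_f(\mathbf x)$, where $|\nabla t_f|\le1$, with the spin-summed distribution

$$
f_h(\mathbf x,\mathbf w)=\chi(\mathbf x)\,F_h(\epsilon). \tag{2}
$$

The profile $\chi\ge0$ has bounded support and is common to all species. The function $F_h>0$ is arbitrary. For example, it may be a Tsallis function with its own $T_h$, $q_h$ and $\mu_h$. For the energy per unit mass $\epsilon$ we consider two cases:

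$$
\text{rigid rotation:}\qquad \epsilon=w^0-\mathbf U\cdot\mathbf w,\qquad \mathbf U=\boldsymbol\Omega\times\mathbf x, \tag{3}
$$

$$
\text{arbitrary isothermal flow:}\qquad \epsilon=u(\mathbf x)\cdot w . \tag{4}
$$

In Eq. (3), $|\mathbf U|\le U_{\max}<1$ in the fireball, and $m_h\epsilon=E-\boldsymbol\Omega\cdot(\mathbf x\times\mathbf p)$ contains the orbital part of the shift in Eq. (1). In Eq. (4), $u^\mu=(u^0,\mathbf u)$ is the fluid four-velocity on the freeze-out surface. Functions are continuously differentiable unless stated otherwise.

We define the mean velocity gradient and the global vorticity of a flow by

$$
\overline{\partial_iu_j}=\frac{\int d^3x\,\chi^2\,\partial_iu_j}{\int d^3x\,\chi^2\,(u^0-\mathbf u\cdot\nabla t_f)},\qquad
\bar{\boldsymbol\Omega}=\tfrac12\,\overline{\nabla\times\mathbf u}. \tag{5}
$$

The denominator is the comoving volume weighted by $\chi^2$. For slow rigid rotation, $\bar{\boldsymbol\Omega}$ reduces to $\boldsymbol\Omega$.

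After decoupling, a hadron follows a straight line that passes through $\boldsymbol\xi=\mathbf x-\mathbf v\,t_f(\mathbf x)$ at $t=0$. The map $\mathbf x\mapsto\boldsymbol\xi$ is invertible, and its Jacobian $1-\mathbf v\cdot\nabla t_f$ is the Cooper–Frye factor [15]. The density of these lines is therefore $\rho_h(\boldsymbol\xi;\mathbf w)=f_h(\mathbf x,\mathbf w)$. Up to constant factors, the spectrum $n_h=dN_h/d^3p$ and the density of equal-velocity pairs at separation $\mathbf r$ are

$$
n_h(\mathbf w)=\int d^3\xi\,\rho_h,\qquad
P(\mathbf r;\mathbf w)=\int d^3\xi\;\rho_1\!\left(\boldsymbol\xi+\tfrac{\mathbf r}{2};\mathbf w\right)\rho_2\!\left(\boldsymbol\xi-\tfrac{\mathbf r}{2};\mathbf w\right). \tag{6}
$$

In the pair rest frame the separation is $\mathbf r^*=\mathbf r_\perp+w^0\mathbf r_\parallel$, with components taken relative to $\mathbf w$. Its normalized distribution $S$ is the source function of femtoscopy. In the standard Koonin–Pratt approximation [16], $S$ determines the correlation function $C$:

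$$
P(\mathbf r;\mathbf w)=w^0n_1n_2\,S(\mathbf r^*;\mathbf w),\qquad
C(\mathbf k;\mathbf w)=\int d^3r^*\,S(\mathbf r^*;\mathbf w)\,|\psi_{\mathbf k}(\mathbf r^*)|^2 . \tag{7}
$$

Here $\mathbf k$ is the momentum of hadron 1 in the pair frame and $\psi_{\mathbf k}$ is the relative wave function.

The contrast between the two species is measured by

$$
\kappa(\epsilon)=-\frac{d}{d\epsilon}\ln\frac{F_1}{F_2}. \tag{8}
$$

Boltzmann statistics at a common temperature give $\kappa=(m_1-m_2)/T$. Tsallis statistics with common $T$ and $q$, and with $\mu_h=0$, give

$$
\kappa=\frac{qT\,(m_1-m_2)}{[T+(q-1)m_1\epsilon]\,[T+(q-1)m_2\epsilon]} . \tag{9}
$$

We will also use the identity

$$
\int\frac{d^3w}{w^0}\,w^\mu\,A(u\cdot w)=u^\mu\int d^3w\,A(w^0), \tag{10}
$$

valid for any integrable $A$. It holds because both sides are four-vectors and agree in the rest frame of $u$.

## III. Results and Discussion

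### A. Single-Hadron Spectra

#### 1. Energy shift in the Tsallis distribution

The text of Ref. [6] does not specify how $\mathbf J$ is evaluated in the fits, so we treat the three natural choices.

First, let $\mathbf J\cdot\boldsymbol\Omega=\delta$ be a constant. Taking a factor $T'/T$ out of the bracket shows that Eq. (1) is identical to the non-rotating spectrum with

$$
T'=T-(q-1)\delta,\qquad V'=V\,(T'/T)^{-q/(q-1)} . \tag{11}
$$

This is the known redundancy of the Tsallis chemical potential [17]. A fit would become sensitive to $\delta$ if the prefactor $E$ were shifted too. That prefactor, however, is the Jacobian $dp_z/dy$ between laboratory variables, which rotation does not change.

Second, let $\mathbf J$ be the spin $s$, summed over its projections. The result is even in $\Omega$, so it carries no sign. The mean squared projection is $s(s+1)/3$, and a Taylor expansion gives the relative change of the spectrum as

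$$
\frac{s(s+1)}{6}\,\frac{q(2q-1)\,\Omega^2}{[T+(q-1)(E-\mu)]^2}+O(\Omega^4).
$$

The polarization value is $\Omega\simeq6$ MeV. For $T\ge100$ MeV, $1\le q\le1.2$, $s\le3/2$ and $E\ge\mu$, the leading term is below 0.4%. At $q=1$ it is absorbed into $V$.

Third, $\mathbf J$ may be the orbital angular momentum. This case is covered by the next result.

#### 2. Irrotational flows with identical spectra

*Let $t_f$ be constant. For every flow, there is a curl-free, nowhere contracting flow with the same $\chi$ that gives the same $n_h(\mathbf w)$ for all species and all momenta.*

In Eqs. (3) and (4), $\epsilon$ depends on position only through one vector field, $\mathbf U$ or $\mathbf u$, which we denote by $\mathbf U$ here. Hence

$$
n_h(\mathbf w)=\int d\nu(\mathbf U)\,F_h\big(\epsilon(\mathbf U,\mathbf w)\big),
$$

where $\nu$ is the distribution of the values of $\mathbf U(\mathbf x)$ under the measure $\chi\,d^3x$.

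Brenier's theorem [18] concerns two compactly supported measures on $\mathbb R^3$ of equal mass. It states that, if the first has a density, the gradient of some convex function $\phi$ maps it to the second. Apply it to $\chi\,d^3x$ and $\nu$. The flow $\nabla\phi$ has the same $\nu$, and therefore the same spectra. Its curl vanishes and its divergence is non-negative, in the sense of distributions if $\phi$ is not smooth. This proves the statement.

For a profile symmetric about an axis $\hat{\mathbf n}$, there is a smooth explicit example. The flows

$$
H\mathbf x_\perp+\Omega\,\hat{\mathbf n}\times\mathbf x\qquad\text{and}\qquad\sqrt{H^2+\Omega^2}\;\mathbf x_\perp \tag{12}
$$

differ only by a rotation of the argument $\mathbf x$ about $\hat{\mathbf n}$, so they have the same $\nu$. This extends the observation of Ref. [5] to relativistic flow and any statistics.

The degeneracy includes rapidity distributions and all flow harmonics. Apart from the spin term above, a vorticity fitted to these observables in such models is fixed by the assumed form of the flow.

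### B. Non-identical Hadron Pairs

#### 1. Global vorticity for rigid rotation

*For Eq. (3), with any profile and any freeze-out surface,*

$$
\ln\frac{S(\mathbf r^*;\mathbf w)}{S(-\mathbf r^*;\mathbf w)}=\bar\kappa\;\boldsymbol\Omega\cdot(\mathbf r^*\times\mathbf w) \tag{13}
$$

*wherever $S>0$. Here $\bar\kappa$ lies between the minimum and maximum of $\kappa(\epsilon)$ on the interval $|\epsilon-w^0|\le U_{\max}|\mathbf w|$.*

The derivation also allows continuous emission at a rate $\Gamma(t,\mathbf x,\mathbf w)F_h(\epsilon)$, with any $\Gamma\ge0$ common to both species. The product $\mathbf x\times\mathbf w$ is constant along a free trajectory. Therefore

$$
\rho_h=\sigma(\boldsymbol\xi,\mathbf w)\,F_h\big(w^0-\boldsymbol\Omega\cdot(\boldsymbol\xi\times\mathbf w)\big),\qquad
\sigma=\int dt\,\Gamma(t,\boldsymbol\xi+\mathbf vt,\mathbf w).
$$

Let the subscripts $\pm$ denote values at $\boldsymbol\xi\pm\mathbf r/2$. Then

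$$
P(\pm\mathbf r;\mathbf w)=\int d^3\xi\;\sigma_+\sigma_-\,F_1(\epsilon_\pm)F_2(\epsilon_\mp).
$$

The ratio of the two integrands is $\exp\int_{\epsilon_+}^{\epsilon_-}\kappa\,d\epsilon$. The difference $\epsilon_--\epsilon_+=\boldsymbol\Omega\cdot(\mathbf r\times\mathbf w)$ does not depend on $\boldsymbol\xi$, and both $\epsilon_\pm$ lie in the stated interval. A ratio of integrals of positive functions lies between the extremes of the ratio of the integrands. Since $\mathbf r\times\mathbf w=\mathbf r^*\times\mathbf w$, Eq. (13) follows. The exchange argument is of the kind used for fluctuation theorems [19].

For Boltzmann statistics $\kappa$ is constant, so at every separation and velocity

$$
\boldsymbol\Omega\cdot(\mathbf r^*\times\mathbf w)=\frac{T}{m_1-m_2}\,\ln\frac{S(\mathbf r^*;\mathbf w)}{S(-\mathbf r^*;\mathbf w)} . \tag{14}
$$

The spin shift in Eq. (1) only multiplies each Boltzmann $F_h$ by a constant and leaves this relation unchanged. The size, shape and lifetime of the fireball have dropped out. The required linearity in $\mathbf r^*\times\mathbf w$ is also a test of rigid rotation itself.

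For Tsallis statistics, $\bar\kappa\to\kappa(1)$ as $\mathbf w\to0$, so Eq. (13) again determines $\boldsymbol\Omega$ exactly. At finite velocity, Eq. (9) satisfies $-2\le d\ln\kappa/d\ln\epsilon\le0$, which gives

$$
(1+U_{\max}|\mathbf v|)^{-2}\le\bar\kappa/\kappa(w^0)\le(1-U_{\max}|\mathbf v|)^{-2}.
$$

#### 2. Global vorticity for arbitrary flow

A real fireball also expands and shears. The following sum rule is our main result.

*In Eq. (4), let $u$ be any flow and $\chi$ any profile. Let $t_f$ be constant or, more generally, a function of $\chi$, so that freeze-out proceeds shell by shell. Then*

$$
\frac{\int d^3w\;v_j\,\partial P/\partial r_i\big|_{\mathbf r=0}}{\int d^3w\;P(0;\mathbf w)}=\lambda\;\overline{\partial_iu_j},\qquad
\lambda=\frac{\int d^3w\,(\mathbf w\cdot\mathbf v)\,\kappa F_1F_2}{6\int d^3w\,F_1F_2}. \tag{15}
$$

*In particular, if $\lambda\ne0$,*

$$
\boxed{\;\bar{\boldsymbol\Omega}=\frac1{2\lambda}\,
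\frac{\int d^3w\;n_1n_2\;\nabla S(0;\mathbf w)\times\mathbf w}{\int d^3w\;n_1n_2\;w^0\,S(0;\mathbf w)}\;} \tag{16}
$$

*For Boltzmann statistics, $1/(2\lambda)=(m_1+m_2)/(m_1-m_2)$ at every temperature.*

In $\lambda$, the functions $\kappa$ and $F_h$ are evaluated at $\epsilon=w^0$, so $\lambda$ is independent of the flow and the geometry. We assume $\int d^3w\,(1+w^0|\kappa|)F_1F_2<\infty$. This holds for Boltzmann, Fermi and uncondensed Bose distributions, and for Tsallis distributions with $1<q<3/2$.

To derive Eq. (15), define

$$
\Phi(\epsilon)=\frac12\int_\epsilon^\infty\kappa F_1F_2\,d\epsilon',\qquad
c_0=\int d^3w\,F_1F_2,\qquad c_1=\int d^3w\,\Phi(w^0).
$$

Then $\Phi'=\tfrac12(F_1'F_2-F_1F_2')$. An integration by parts in $|\mathbf w|$ gives $c_1=\tfrac16\int d^3w\,(\mathbf w\cdot\mathbf v)\kappa F_1F_2$, so $c_1/c_0=\lambda$.

Now differentiate Eq. (6) at $\mathbf r=0$. The terms containing $\nabla\chi$ cancel, and

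$$
\nabla_rP\big|_0=\frac12\int d^3\xi\,(\rho_2\nabla_\xi\rho_1-\rho_1\nabla_\xi\rho_2)
=\int d^3\xi\,\chi^2\nabla_\xi\Phi=-\int d^3\xi\,\Phi\,\nabla_\xi\chi^2 . \tag{17}
$$

The inverse Jacobian matrix is $\partial x_j/\partial\xi_i=\delta_{ij}+v_j\,\partial_it_f/(1-\mathbf v\cdot\nabla t_f)$. Changing variables to $\mathbf x$ gives

$$
\nabla_rP\big|_0=-\int d^3x\;\Phi(u\cdot w)\left[\nabla\chi^2+\mathbf v\times(\nabla t_f\times\nabla\chi^2)\right]. \tag{18}
$$

The second term vanishes when $t_f$ is a function of $\chi$. Multiply by $v_j=w_j/w^0$, integrate over $\mathbf w$ with Eq. (10), and integrate by parts in $\mathbf x$:

$$
\int d^3w\,v_j\,\frac{\partial P}{\partial r_i}\bigg|_0=-c_1\int d^3x\,u_j\,\partial_i\chi^2=c_1\int d^3x\,\chi^2\,\partial_iu_j . \tag{19}
$$

Equation (10) also gives

$$
\int d^3w\,P(0;\mathbf w)=\int d^3x\,\chi^2\!\int\frac{d^3w}{w^0}\,(w^0-\mathbf w\cdot\nabla t_f)\,F_1F_2
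=c_0\int d^3x\,\chi^2\,(u^0-\mathbf u\cdot\nabla t_f). \tag{20}
$$

The ratio of Eqs. (19) and (20) is Eq. (15). Its antisymmetric part involves only derivatives perpendicular to $\mathbf w$, which are the same for $\mathbf r$ and $\mathbf r^*$. Inserting Eq. (7) then yields Eq. (16).

In the Boltzmann case the weight is $e^{-(m_1+m_2)w^0/T}$. Since $v_j=\partial w^0/\partial w_j$, an integration by parts shows that the mean of $w_iv_j$ is $\delta_{ij}T/(m_1+m_2)$. Hence

$$
\lambda=\frac{m_1-m_2}{2(m_1+m_2)}, \tag{21}
$$

which completes the derivation.

For constant $t_f$ the result extends to sharp edges, as used in blast-wave models. For any bounded $\chi$,

$$
P(\mathbf r)-P(-\mathbf r)=\int d^3x\,\chi_+\chi_-\,\big[2\,\mathbf r\cdot\nabla\Phi+o(r)\big],
$$

and $\chi_+\chi_-\to\chi^2$ in $L^1$. The odd part of $P$ therefore has the gradient $\int d^3x\,\chi^2\nabla\Phi$ at the origin. Differentiating Eq. (10) gives $\int d^3w\,v_j\partial_i\Phi=c_1\partial_iu_j$. Thus Eqs. (15) and (16) hold with the gradient acting on the odd part.

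The value $S(0)$ has long been used to obtain the mean phase-space density [20]. Equation (15) shows that the slope at the same point gives the mean velocity gradient. Its trace is the expansion rate and its symmetric traceless part is the shear. The ratio of vorticity to expansion rate is independent of $\lambda$, and so requires no knowledge of $F_1$ or $F_2$.

#### 3. Global vorticity from source shifts and radii

Experiments usually report moments of $S$ rather than its slope. Moments give a coarse-grained form of the sum rule. Let $\langle\cdots\rangle$ denote the average with weight $P\,d^3r\,d^3w$. For fluid cells at $\mathbf x$ and $\mathbf x'$, write $\mathbf r=\mathbf x-\mathbf x'$ and define their velocity difference as $\delta\mathbf V=2(\mathbf u-\mathbf u')/(u^0+u'^0)$.

*For Boltzmann statistics, constant $t_f$ and any flow in Eq. (4), the matrix*

$$
\hat G=\frac{2(m_1+m_2)}{m_1-m_2}\;\langle\mathbf v\,\mathbf r^{\mathsf T}\rangle\,\langle\mathbf r\,\mathbf r^{\mathsf T}\rangle^{-1} \tag{22}
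$$

*is exactly the least-squares fit $\delta\mathbf V\approx\hat G\,\mathbf r$ over pairs of cells, with the non-negative weight $W$ given below.*

Set $Q=(m_1u+m_2u')/T$. By Eq. (10), $\int (d^3w/w^0)\,w^\mu e^{-Q\cdot w}=Q^\mu\mathcal K$, where $\mathcal K=4\pi K_2(\sqrt{Q^2})/Q^2$. The invariant $Q^2=(m_1^2+m_2^2+2m_1m_2\,u\cdot u')/T^2$ is symmetric under $\mathbf x\leftrightarrow\mathbf x'$. Let $W=\chi\chi'\mathcal K\,(u^0+u'^0)$, and let $Z$ be the normalization of the average. Symmetrizing the integrands gives

$$
Z\langle v_jr_i\rangle=\frac{m_1-m_2}{4T}\int d^3x\,d^3x'\,W\,\delta V_j\,r_i,\qquad
Z\langle r_jr_i\rangle=\frac{m_1+m_2}{2T}\int d^3x\,d^3x'\,W\,r_jr_i .
$$

Equation (22) is therefore the solution of the normal equations for minimizing $\int W|\delta\mathbf V-\hat G\mathbf r|^2$, as claimed.

For a linear flow $\mathbf u=G\mathbf x$, it follows that $\hat G=G$ up to relative corrections of order $\mathbf u^2$. This holds for any shape, even when the thermal motion is relativistic.

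### C. Connection with Measurements

#### 1. Source slope from the Coulomb correlation

The source can be reconstructed from $C$ by imaging [21]. For Coulomb-interacting pairs, the two quantities needed in Eq. (16) can be obtained explicitly to first order in $1/a$. Here $a$ is the signed Bohr radius, with $|a|\simeq222$ fm for $p\pi$.

With $\eta=1/(ka)$ and $\zeta=kr^*+\mathbf k\cdot\mathbf r^*$, the Coulomb wave function [22] gives

$$
|\psi_{\mathbf k}|^2=\frac{2\pi\eta}{e^{2\pi\eta}-1}\,\big|{}_1F_1(-i\eta;1;i\zeta)\big|^2=1+\eta\,[2\,\mathrm{Si}(\zeta)-\pi]+O(\eta^2),
$$

where Si is the sine integral. Let $C_0$ and $\mathbf C_1$ be the averages of $C$ and $\hat{\mathbf k}C$ over the direction of $\mathbf k$. An integration by parts gives

$$
\frac12\int_{-1}^1dc\;c\,\mathrm{Si}\big(b(1+c)\big)=\frac14\int_{-1}^1dc\,(1-c)\sin\big(b(1+c)\big)=\frac{1-j_0(2b)}{2b},
$$

with $j_\ell$ the spherical Bessel functions. Setting $b=kr^*$ and using $j_0'=-j_1$, we find

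$$
\frac{d}{dk}\big(k^2\mathbf C_1\big)=\frac2a\int d^3r^*\,S\,\hat{\mathbf r}^*j_1(2kr^*).
$$

For a smooth source, Fourier inversion reads $\nabla S(0)=(2\pi^2)^{-1}\int_0^\infty d\ell\,\ell^3\int d^3r^*\,S\,\hat{\mathbf r}^*j_1(\ell r^*)$. With $\ell=2k$ this becomes

$$
\nabla S(0)=\frac{4a}{\pi^2}\int_0^\infty dk\;k^3\,\frac{d}{dk}\big(k^2\mathbf C_1\big). \tag{23}
$$

Similarly, if $S_0$ is the angular average of $S$,

$$
k^2\frac{d}{dk}\big[ka\,(C_0-1)\big]=4\pi\int_0^\infty dr^*\,r^*S_0(r^*)\,(1-\cos2kr^*). \tag{24}
$$

Inverting this cosine transform gives $S_0$, and hence $S(0)$. To this order, the Boltzmann form of Eq. (16) contains only masses, charges and measured momentum distributions. Equation (23) emphasizes large $k$ and amplifies noise, so Eq. (22) is likely to be the easier first measurement.

#### 2. Comparison with the displacement angle

Take Boltzmann statistics, constant $t_f$, $\chi=e^{-\mathbf x^2/2R^2}$ and $\mathbf u=G\mathbf x$. To first order in $G$, $P$ is a Gaussian of variance $2R^2$ centered at

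$$
\boldsymbol\Delta=\frac{(m_1-m_2)R^2}{T}\,G^{\mathsf T}\mathbf w .
$$

Let $u_x=Hx+(\Sigma+\Omega)z$, $u_y=Hy$ and $u_z=Hz+(\Sigma-\Omega)x$. This flow has shear $\Sigma$ and vorticity $\Omega\hat{\mathbf y}$. For pairs moving along $x$, the angle between $\boldsymbol\Delta$ and $\mathbf w$, the observable of Ref. [13], obeys

$$
\tan\theta=(\Sigma+\Omega)/H .
$$

The angle at a given pair velocity thus mixes vorticity with shear and expansion, and it is nonzero for irrotational shear. In contrast, inserting $\nabla_r\ln P|_0=\boldsymbol\Delta/2R^2$ into Eq. (15) returns $\Omega$, $\Sigma$ and $H$ separately.

The signal is of first order in the vorticity. For $\Omega=0.03\ \mathrm{fm^{-1}}$ [1] and an illustrative $H=0.1\ \mathrm{fm^{-1}}$, the rotational displacement is 30% of the familiar outward one.

#### 3. Range of validity

Events must be oriented by the first-order event plane. Finite resolution reduces the transverse components of Eq. (16) by the usual factor $\langle\cos\Delta\Psi_1\rangle$. The sum rule integrates over all pair velocities, so it is best suited to low beam energies and wide acceptance. Equation (13) needs only one velocity bin.

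Three departures from our assumptions have explicit effects.

- **Other freeze-out surfaces.** On a general surface, including one of constant proper time, the second term of Eq. (18) survives and must be estimated. Equation (13) is unaffected.

- **Non-uniform temperature.** In the Boltzmann case with $T(\mathbf x)$, Eq. (17) holds with $\Phi=\lambda F_1F_2$. The sum rule then holds with $u^\mu$ replaced by $c_0(T)u^\mu$ in Eq. (5).

- **Species-dependent profiles.** Baryon stopping displaces protons from pions even without vorticity [14]. For constant $t_f$ and $\chi_1\ne\chi_2$, the weight $\chi^2$ becomes $\chi_1\chi_2$, and Eq. (19) gains the term $\tfrac12c_0\int d^3x\,\chi_1\chi_2\,u_j\,\partial_i\ln(\chi_1/\chi_2)$. Suppose that $\chi_2=\chi$, and that a varying fugacity gives $\chi_1=\chi e^{\pm\alpha(\mathbf x)}$ for a hadron and its antiparticle. Averaging their pair densities, with the constant fugacities divided out, gives $\chi_1=\chi\cosh\alpha$. The bias is then of second order in $\alpha$.

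Viscous corrections, resonance decays and species-dependent decoupling surfaces lie outside Eq. (2). We have not quantified them.

## IV. Summary

We have derived exact relations between unpolarized hadron distributions and the global vorticity in thermal freeze-out models. The findings are as follows.

- A constant rotational energy shift in the Tsallis weight is absorbed by $T$ and $V$. For instantaneous freeze-out, the spectra of any flow are reproduced by an irrotational one, up to second-order spin terms.

- For rigid rotation, the asymmetry of the non-identical pair source determines $\boldsymbol\Omega$, including its sign, for any geometry and emission history [Eqs. (13) and (14)].

- For any relativistic flow with isothermal, shell-by-shell freeze-out, Eq. (16) gives the global vorticity for any shape and statistics. Equation (15) also gives the mean shear and expansion. In the Boltzmann case no fitted parameter enters.

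- Equation (22) gives a coarse-grained version in terms of source shifts and radii. Comparing these spin-independent quantities with hyperon polarization would test whether spin equilibrates with the flow.
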